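\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\one{{\bf 1}}
\newcommand\poly{\mathrm{poly}}
\newcommand\lf{\mathrm{lf}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cI{{\mathcal I}}
\newcommand\cK{{\mathcal K}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\ip[1]{\langle #1\rangle}
\newcommand\rd[1]{[\![#1]\!]}

\title{Perfect State Transfer in Discrete Quantum Walks on Regular Graphs of Every Large Even Valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, with finitely many exceptions, the valencies of the regular graphs that admit perfect state transfer in the arc-reversal Grover walk: for large $d$, a $d$-regular example exists if and only if $d$ is even. The least transfer time in valency $d$ has order $\sqrt d$. The two vertices can be taken arbitrarily far apart, with neighbourhoods that are trees to any given depth, once $d$ is large enough. To our knowledge, all earlier regular examples have valency at most four, which is the largest valency possible for a Cayley graph.
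\end{abstract}

\section{Introduction}

A discrete quantum walk has perfect state transfer if a walker placed at one vertex is later found at another with certainty. Lovett et al \cite{Lovett} used this effect to build the wires of a universal quantum computer. In Kendon's arc-reversal model \cite{Kendon}, the early examples were diamond chains \cite{KT} and variants of cycles \cite{Barr}. Zhan \cite{Zhan} reduced the problem on regular graphs to conditions on the adjacency spectrum, and found an infinite family of $4$-regular circulants that satisfy them. With a view to further examples, she asked which regular graphs have periodic vertices.

Later work has found very few. Kubota and Segawa \cite{KS} treated regular complete multipartite graphs, Kubota and Yoshino \cite{KY} circulants of valency at most four, and Kubota et al \cite{KSYY} strongly regular graphs. Bhakta and Bhattacharjya studied distance-regular graphs \cite{BB1}, and recently proved that a Cayley graph with perfect state transfer has valency $1$, $2$ or $4$ \cite{BB2}. We know of no regular example of larger valency in the literature. Larger valencies do occur for two relaxations, pretty good state transfer \cite{CZ} and peak state transfer \cite{GS}.

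In this paper, we show that the bound on the valency disappears when no symmetry is imposed. For every sufficiently large even $d$, we construct a connected simple $d$-regular graph with perfect state transfer. It has polynomially many vertices, and the transfer takes $O(\sqrt d)$ steps. Odd valencies $d\ge3$ are impossible, and no $d$-regular graph achieves the transfer in fewer than $\frac\pi2\sqrt{d-1}$ steps. Our graphs also bear on Zhan's question, since they have periodic vertices around which they agree with the regular tree to any prescribed depth. The proof is asymptotic, and it leaves finitely many even valencies undecided.

We choose the spectral measure of the initial vertex first, and then build a graph that has it. Vertices are labelled by points of a lattice, which record the entries of the intended eigenvectors. The eigenvalue equations are solved with fractional numbers of vertices and edges, and this solution is rounded to an exact one. Eigenvectors have been prescribed in weighted graphs before \cite{BS}; the difficulty here is to obtain a simple graph of given valency. The plan of combining a positive fractional solution with a signed integral one comes from design theory \cite{GJ,Wilson}.

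\section{Arc-Reversal Grover Walks}

Let $X$ be a finite simple $d$-regular graph with adjacency matrix $A$. States are functions on the arcs of $X$, which we group by their tails. If $R$ is the permutation that reverses arcs, the \textsl{arc-reversal Grover walk} has transition matrix
\[U=R\left(I\otimes\left(\tfrac2d\one\one^T-I\right)\right).\]
Put $\phi_u=d^{-1/2}e_u\otimes\one$. There is \textsl{perfect state transfer} from $u$ to $v\ne u$ at time $k$ if $U^k\phi_u=\phi_v$. Allowing any other final state on the arcs leaving $v$ gives the same notion, and both vertices are then periodic at time $2k$ \cite{Zhan}. Let $T_k$ be the Chebyshev polynomial with $T_k(\cos\alpha)=\cos k\alpha$.

\begin{lemma}[\cite{KS}]\label{cheb}
We have $\ip{\phi_v,U^k\phi_u}=T_k(A/d)_{vu}$. Hence perfect state transfer from $u$ to $v$ occurs at time $k$ if and only if $T_k(A/d)e_u=e_v$. \qed
\end{lemma}

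There are two easy necessary conditions. The first adapts an argument given for Cayley graphs in \cite{BB2}.

\begin{lemma}\label{necessary}
If $d\ge2$ and $X$ has perfect state transfer at time $k$, then $d$ is even and $k\ge\frac\pi2\sqrt{d-1}$.
\end{lemma}
\begin{proof}
We may assume $X$ is connected. The contraction $T_k(A/d)$ preserves the length of $e_u$. So each eigenvalue $\lambda$ in the support of $e_u$ has $T_k(\lambda/d)=\pm1$, and $2\lambda/d$ is an algebraic integer. If $d$ is odd, then $\lambda/d$ is also an algebraic integer. Its conjugates lie in $[-1,1]$, so $\lambda\in\{0,\pm d\}$. Thus $Ae_u$ is a combination of eigenvectors for $\pm d$, which forces $X=K_{d,d}$. But there the off-diagonal entries of $T_k(A/d)$ are at most $2/d<1$.

Since $\ip{\phi_u,U^2\phi_u}=2/d-1$, two steps turn the line spanned by the state through the angle $\alpha=2\arcsin d^{-1/2}$. If $k$ is even, the triangle inequality gives $k\alpha/2\ge\pi/2$. If $k$ is odd, then $\ip{\phi_u,U^{k-1}\phi_u}=A_{uv}/d$, and so $(k-1)\alpha/2\ge\pi/2-\alpha/2$. In both cases $k\ge\pi/\alpha\ge\frac\pi2\sqrt{d-1}$.
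\end{proof}

\section{A Spectral Measure and Its Lattice}

Fix a large integer $L$, then a constant $C$ that is large in terms of $L$, and let $d=2m$ tend to infinity. Let $\tau=2r+1$ be an odd integer with $C\sqrt d\le\tau\le2C\sqrt d$, and put
\[n=\tau m^L,\qquad \ell=\log d,\qquad \eta=d^{-9L}.\]
Constants implied by $O$, $o$, $\asymp$ and $\gtrsim$ may depend on $L$ and $C$. We write $\poly$ for a bound $d^c$ in which $c$ does \emph{not} depend on $L$ or $C$. Only finitely many such bounds occur, and we take $L$ so large that all of them are $o(d^{L/2})$. A quantity is \textsl{negligible} if it is $O(d^{-5L})$, and $\approx$ denotes equality up to a negligible error.

The \textsl{nodes} are the numbers $\lambda_j=d\cos(2\pi j/\tau)$ for $0\le j\le r$. They are the solutions of $T_\tau(x/d)=1$. A node other than $\lambda_0=d$ is \textsl{near} if its absolute value is at most $3\sqrt d$, and \textsl{far} otherwise. There are $O(1)$ near nodes, and by the choice of $C$ there are more than $50L$.

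Let $\nu_0$ be the spectral measure of a vertex in the $d$-regular tree (the Kesten--McKay measure \cite{McKay}). The sphere of radius $j$ has $n_j$ vertices, where $n_0=1$ and $n_j=d(d-1)^{j-1}$. The corresponding distance polynomials are
\[p_0=1,\quad p_1=x,\quad p_2=x^2-d,\quad p_{j+1}=xp_j-(d-1)p_{j-1}\quad(j\ge2).\]
They are orthogonal for $\nu_0$, with $\int p_j^2\,d\nu_0=p_j(d)=n_j$. Counting walks shows that $n_j$ divides $\int x^tp_j\,d\nu_0$. Note that $n_L/n\asymp d^{-1/2}$.

\begin{lemma}\label{measure}
There is a probability measure $\nu$ on the nodes with the following properties.
\begin{enumerate}[(i)]
\item The weight of $\lambda_0$ is $1/n$, each near node has weight $\gtrsim1$, and each far node has weight $(1+o(1))d^{-40L}$.
\item The moments of degree at most $2L+1$ equal those of $\nu_0$. The moments of degree at most $50L$ are integers congruent to those of $\nu_0$ modulo $n_L$.
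\item If $g_t=\int T_t(x/d)\,d\nu$, then $m^{\min(t,50L)}g_t\in\ints$ for all $t\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Measure $x$ in units of $\sqrt d$. Consecutive near nodes are then $(2\pi+o(1))\sqrt d/\tau$ apart, and the moments of $\nu_0$ tend to those of the semicircle law on $[-2,2]$. Consider moments up to degree $2L+1$. The moment vector of that law is interior to the cone of moment vectors of positive measures on $[-2,2]$, because a nonzero polynomial that is nonnegative there has positive integral. So for large $C$, a neighbourhood of this vector depending only on $L$ consists of moment vectors of positive measures on the near nodes.

Put mass $1/n$ on $\lambda_0$ and mass $d^{-40L}$ on each far node, and spread a small mass $\epsilon=\epsilon(L)$ evenly over the near nodes. The rescaled moments of this measure up to degree $2L+1$ are at most $2^L/C+3^{2L+1}\epsilon+o(1)$ in absolute value. We can therefore add mass on the near nodes to match these moments with those of $\nu_0$. To obtain the congruences, we must move each moment of degree $2L+2,\dots,50L$ by at most $n_L$, which is $O(1/d)$ after rescaling. Solving a Vandermonde system, we do this by changing $50L+1$ near weights by $O(1/d)$. Now (i) and (ii) hold.

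For $t\ge1$, the polynomial $f_t=2m^tT_t(x/d)$ is monic with integer coefficients. We claim that $\int f_t\,d\nu_0$ is even. For odd $t$ it is zero. For $t=2s$ we have $f_t=f_s^2-2m^t$, and $\int f_s^2\,d\nu_0$ is the squared length of an integer vector on the tree whose entries sum to $f_s(d)=2m^s$. This proves the claim. As $n_L$ is even, (iii) holds for $t\le50L$.

The numbers $g_1,\dots,g_r$ are free coordinates for signed measures of mass one on the nodes, with
\[\nu(\lambda_j)=\frac{2-\delta_{j0}}{\tau}\Big(1+2\sum_{t=1}^rg_t\cos\frac{2\pi jt}\tau\Big).\]
Round $g_t$ to a multiple of $m^{-50L}$ for $50L<t<r$, and define $g_r$ by $1+2\sum_{t=1}^rg_t=m^{-L}$. Then $g_r$ is also a multiple of $m^{-50L}$. The weight of $\lambda_0$ and the moments in (ii) are unchanged, and the other weights move by $O(m^{-50L})$. Since $g_t$ depends only on $\pm t$ modulo $\tau$, we have (iii).
\end{proof}

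Let $\cK$ be the space of real functions on the nodes. Multiplication by $x$ is an operator on $\cK$. We write
\[F[f]=\int Ff\,d\nu,\qquad \ip{F,f}=nF[f],\qquad |F|^2=\ip{F,F}.\]
Each $F$ has a coordinate $F(d)$, a \textsl{near part} and a \textsl{far part}, and these are orthogonal. Let $\Pi F$ denote the far part. Tensors are identified with operators through $\ip{\ ,\ }$, and carry the Euclidean norm.

Put $h_0=1$ and $h_t=2T_t(x/d)$ for $t\ge1$. Define
\[q_t=m^{\min(t,50L)}h_t,\qquad \chi=m^L(h_0+\dots+h_r).\]
The function $\chi$ is $n$ at $\lambda_0$ and zero at the other nodes, so $F[\chi]=F(d)$. Let $\Gamma$ be the lattice with basis $\chi,q_0,\dots,q_{r-1}$, and let
\[\Lambda=\{F\in\cK: F[f]\in\ints\text{ for all }f\in\Gamma\}.\]

\begin{lemma}\label{lattice}
Both $\Gamma$ and $\Lambda$ contain $1$ and are closed under multiplication by $x$. For $f,f'\in\Gamma$ we have $f[f']\in\ints$ and $f[f]\equiv f(d)\pmod2$.
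\end{lemma}
\begin{proof}
We have $xh_0=mh_1$, $xh_1=m(2h_0+h_2)$, and $xh_t=m(h_{t-1}+h_{t+1})$ for $t\ge2$. Also $x\chi=d\chi$ and $m^{50L}h_r\in\Gamma$. So $\Gamma$, and hence $\Lambda$, is closed under $x$. By Lemma \ref{measure}(iii), $q_t[1]$ is an integer. Since $h_s[h_t]=2g_{s+t}+2g_{|s-t|}$ for $s,t\ge1$, the number $q_s[q_t]$ is an even integer. Finally $\chi[f]=f(d)\in\ints$. Thus $\Gamma\subseteq\Lambda$. The congruence is additive in $f$, and it holds on the basis.
\end{proof}

The next lemma says what we have to construct.

\begin{lemma}\label{reduction}
Let $V$ be a finite set containing $u$, with labels $F_y\in\cK$ such that $F_y(d)=1$ and $F_y[1]=\delta_{yu}$. Suppose $M$ is a $01$-matrix with
\[\sum_{y'}M_{yy'}F_{y'}=\sum_{y'}M_{y'y}F_{y'}=xF_y\qquad(y\in V).\]
Then the bipartite graph with biadjacency matrix $M$ is $d$-regular, and has perfect state transfer between the two copies of $u$ at time $\tau$.
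\end{lemma}
\begin{proof}
Evaluation at $d$ gives regularity. Put $\hat f(y)=F_y[f]$. Then $M\hat f=M^T\hat f=\widehat{xf}$, so an odd polynomial $p$ in the adjacency matrix sends $(\hat f,0)$ to $(0,\widehat{pf})$. Take $f=1$ and $p=T_\tau(x/d)$, which equals $1$ on the nodes, and apply Lemma \ref{cheb}.
\end{proof}

Our labels will lie in $\Lambda$. This lattice is very fine in all but a bounded number of directions. Let $\cQ$ be the span of $\chi,1,x,\dots,x^{20L}$.

\begin{lemma}\label{round}
\begin{enumerate}[(i)]
\item Each $w\in\cQ$ satisfies $|\Pi w|\le\eta|w|/d^2$.
\item If $w[\chi],w[1],\dots,w[x^L]$ are integers, then some $w'\in\Lambda$ has these same values, with $|w-w'|=O(d^{-1/4})$ and $|\Pi(w-w')|\le\eta$.
\item If $w[\chi],w[1],\dots,w[x^{20L}]$ are integers, then some $w'\in\Lambda$ has these same values, with $|w-w'|\le\eta/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
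Away from $\lambda_0$, a unit vector in $\cQ$ is a polynomial of degree at most $20L$ that is $O(n^{-1/2})$ on the near nodes. By interpolation it is $O(n^{-1/2}d^{10L})$ on the far nodes. Its far part thus has norm $O(\sqrt r\,d^{-10L})$, which gives (i).

For the rest we use Babai's nearest plane rounding \cite{Babai}. Apply Gram--Schmidt to $\chi,q_0,\dots,q_{r-1}$, and let $q_t^*$ be the vector obtained from $q_t$. If $t\le50L$, it agrees with a monic polynomial of degree $t$ on the near nodes, so $|q_t^*|\gtrsim\sqrt n\,d^{t/2}$. If $t>50L$, the coefficients of $h_t$ and $h_r$ in $q_t^*$ differ by $m^{50L}$. By Parseval's identity on $\ints_\tau$, some value of $q_t^*$ is then $\gtrsim d^{50L}$ in absolute value, so $|q_t^*|\gtrsim\sqrt n\,d^{30L}$.

For $t=0,1,\dots$ in turn, make $w[q_t]$ an integer by adding a multiple of $q_t^*$ of norm at most $n/|q_t^*|$. Earlier values are not disturbed. As $\sqrt n=O(d^{L/2+1/4})$, the steps with $t>20L$ move $w$ by at most $\eta/2$ in total. In (iii) no other step is needed. In (ii) we also need the steps with $L<t\le20L$, which lie in $\cQ$ and have norm $O(d^{-1/4})$.
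\end{proof}

By (i) and (iii), each far vector $w$ with $|w|\le d$ is within $\eta$ of a point of $\Lambda\cap\cQ^\perp$. We fix such a point and call it $\rd w$. By (iii) and Lemma \ref{measure}(ii), each of the vectors
\[z_j=p_j/n_j\qquad(0\le j\le L)\]
is within $\eta$ of $\Lambda$. They satisfy $xz_0=dz_1$ and $xz_j=z_{j-1}+(d-1)z_{j+1}$ for $0<j<L$, and will serve as approximate labels for a tree of depth $L$ rooted at $u$.

The remaining labels will lie in the affine space $\cA$ defined by
\[\cK'=\{p_0,\dots,p_L\}^\perp,\quad \cK_0=\cK'\cap\chi^\perp,\quad \cA=\{F\in\cK':F(d)=1\}.\]
Put $\Lambda'=\Lambda\cap\cK'$ and $\Lambda_0=\Lambda\cap\cK_0$. For $F\in\cK'$ we write $\lf(F)=F[p_{L+1}]=F[xp_L]$. This will be the number of leaves of the tree adjacent to a vertex with label $F$.

\section{A Fractional Graph}

An approximate label will be the sum of two vectors, one essentially near and one far. We construct these separately. Each family includes ``digits'' at many scales, which are used later to correct errors.

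\subsection*{Near states}

Recall that a set of vectors is \textsl{dissociated} if its subset sums are distinct \cite{TV}. If $\cD$ is a maximal dissociated subset of a set, then every member of that set is a combination of $\cD$ with coefficients $0,\pm1$. A point of $\Lambda$ is determined by $r+1$ integers, each at most $d^{O(1)}$ times its norm. So a dissociated set $\cD\subseteq\Lambda$ of vectors of norm at most $\ell$ has $2^{|\cD|}\le(d^{O(1)}|\cD|)^{r+1}$, whence $|\cD|=O(\ell\sqrt d)$. Choose maximal dissociated subsets
\[\cD_1\subseteq\{w\in\Lambda_0:|w|\le\ell,\ |\Pi w|\le\eta\},\qquad \cD_2\subseteq\{w\in\Lambda_0:|w|\le d^2\eta\}.\]

Let $n'=n-\sum_{j\le L}n_j$ and $z=(\chi-\sum_{j\le L}p_j)/n'$. Then $z\in\cA$, $z\perp\cK_0$ and $|z|^2=n/n'$. Let $\cK_1$ be the space of vectors in $\cK_0$ with no far part. It has bounded dimension, and we fix an orthonormal basis for it. By Lemma \ref{round}(i), the projection onto $\cK_0\cap\cK_1^\perp$ differs from $\Pi$ by $O(\eta)$.

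The family $\Omega$ of \textsl{near states} consists of the following points of $\cA\cap\Lambda$, repeated points being counted as different states.
\begin{enumerate}[(i)]
\item The \textsl{coarse} points. Take $z+w$ for each $w\in\cK_1$ with coordinates in $\{0,\pm2\}$, and round it by Lemma \ref{round}(ii). We write $\omega_0$ for the point given by $w=0$.
\item The points $\omega_0+D$, for $D\in\cD_1$.
\item One copy of $\omega_0$ for each $D\in\cD_2$.
\end{enumerate}
Thus $|\Omega|=O(\ell\sqrt d)$. Give each state of kind (ii) or (iii) the weight $\pi(\omega)=d^{-3/4}$. On the coarse points, start from the product distribution in which $0,2,-2$ have probabilities $\frac34,\frac18,\frac18$. No nonzero quadratic vanishes on this grid. We can therefore change the coarse weights by $o(1)$ so that $\pi$ is a probability distribution whose projection to $\cK_1$ has mean zero and covariance $(n/n')I$.

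Let $\Omega^*=\Omega\cup\{*\}$, where $*$ stands for the vector $z_L$, of norm $O(d^{1/4})$. Put $N_*=n_L$, and $N_\omega=n'\pi(\omega)$ for $\omega\in\Omega$. By construction,
\begin{equation}\label{nearframe}
\frac1n\Big(\sum_{j<L}n_j\,z_j\otimes z_j+\sum_{\omega\in\Omega^*}N_\omega\,\omega\otimes\omega\Big)=I-\Pi+O(\ell\eta).
\end{equation}
Define a matrix on $\Omega^*$ by
\[B(\omega,\omega')=\frac{N_{\omega'}}n\ip{x\omega,\omega'}.\]
Then $N_\omega B(\omega,\omega')$ is symmetric, and $B(*,*)=0$ by Lemma \ref{measure}(ii). In all other cases $\ip{x\omega,\omega'}=d+O(\sqrt d\,|\omega||\omega'|)$, so
\begin{equation}\label{Bsize}
B(\omega,\omega')=(1+o(1))\,dN_{\omega'}/n.
\end{equation}
In particular $\lf(\omega)=B(\omega,*)\asymp\sqrt d$ for $\omega\in\Omega$. Applying \eqref{nearframe} to $x\omega$ gives
\begin{equation}\label{neareq}
\sum_{\omega'}B(\omega,\omega')\,\omega'\approx x\omega-\delta_{\omega*}z_{L-1}.
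\end{equation}
Evaluating at $d$, we see that the row sums of $B$ are $\approx d$, except that row $*$ has sum $\approx d-1$.

Let $\rho$ and $\psi$ be the Perron eigenvalue and eigenvector of $B$. The row sums and the Rayleigh quotient of the constant vector give $\rho=d+O(d^{-1/2})$. By \eqref{Bsize}, any two rows are at $\ell^1$-distance $o(d)$. Hence
\[\rho(\max\psi-\min\psi)\le o(d)(\max\psi-\min\psi)+2\min\psi.\]
Normalize $\psi$ by $\sum_{\Omega^*}N_\omega\psi(\omega)^2=n-k/d^2$, where $k\le d^{L/2}$ is a positive parameter to be fixed in Section 6. Whatever $k$ is, we have
\begin{equation}\label{psi}
\psi(\omega)=1+O(1/d).
\end{equation}

\subsection*{Far states}

List the far nodes as $\mu_1,\mu_2,\dots$, where $|\mu_i|=d\cos(\pi i/\tau)$, and let $\xi_i$ be a unit vector supported at $\mu_i$. Put $\gamma_i=1-|\mu_i|/\rho$. Then $\gamma_i\le1$ and $\gamma_i\asymp i^2/d$. We need a symmetric Markov chain with the eigenvalues $\mu_i/\rho$, in which $d$ random steps from any state move in every direction at every scale. When $\gamma_i$ is small there is little room for such moves, so the first few indices are treated in small blocks.

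Let $i_0=\lceil\ell^{3/4}\rceil$. Each index $i\le i_0$ forms a \textsl{circle block}. The other indices are divided into \textsl{interval blocks}: first the intervals $(i_j,i_{j+1}]$, where
\[i_{j+1}=\min\big(i_j+\lfloor i_j^2\ell^{-5/4}\rfloor,\ \lceil d^{1/3}\rceil\big),\]
and then one block of all indices above $\lceil d^{1/3}\rceil$. An interval block $\cI$ satisfies $|\cI|\le i^2\ell^{-5/4}$ for all $i\in\cI$. To each block we attach a set $\Sigma_\cI$, functions $s_i$ on it for $i\in\cI$, a symmetric stochastic matrix $W_\cI$, and a symmetric matrix $Q_\cI$ with zero row sums. Below, $t$ ranges from $0$ to $\lceil20L\ell\rceil$.

For an interval block, $\Sigma_\cI$ consists of the triples $(i,t,j)$ with $i\in\cI$ and $j\in\ints_6$. Let $(\epsilon_0,\dots,\epsilon_5)=(0,1,1,0,-1,-1)$. The function $s_i$ equals $\beta_\cI2^{-t}\epsilon_j$ at $(i,t,j)$, and vanishes on triples with another first entry. The constant $\beta_\cI\asymp\sqrt{|\cI|\ell}$ makes its mean square one. Let $W_\cI$ have constant entries, and put
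\[\kappa_\cI=\ell^{1/8}|\Sigma_\cI|/d,\]
which is $o(\gamma_i)$ for $i\in\cI$. Let $Q_\cI$ be $\kappa_\cI(W_\cI-I)$ plus the generator of the moves $(i,t,j)\to(i,t,j+3)$ at rate $(\gamma_i-\kappa_\cI-d^{-2})/2$.

For a circle block $\cI=\{i\}$, take $J\equiv6\pmod{12}$ with $J\asymp\ell^4$, and put $\Delta=2\pi/J$ and $\alpha_j=(j+\frac12)\Delta$. Let $Z$ consist of $0$ and the numbers $\pm2^{-t}\Delta/20$. Set
\[\Sigma_\cI=\ints_J\times Z,\qquad s_i(j,\zeta)=\sqrt2\cos(\alpha_j+\zeta).\]
For $|y|\le1/10$, let $f_{-1}(y),f_0(y),f_1(y)$ be the unique real solution of
\[\sum_ef_e(y)=1,\qquad \sum_ef_e(y)\exp\big(\sqrt{-1}\,(e+y)\Delta\big)=\cos^2(\Delta/2).\]
As $\Delta\to0$ we have $f_0\to\frac12-y^2$ and $f_{\pm1}\to\frac12(\frac12+y^2\mp y)$, so all three exceed $1/6$. By uniqueness, $f_e(y)=f_{-e}(-y)$. Let $W_\cI$ move $(j,\zeta)$ to $(j+e,\zeta')$ with probability $f_e((\zeta'-\zeta)/\Delta)/|Z|$. It is symmetric, and $W_\cI s_i=\cos^2(\Delta/2)s_i$. Put $Q_\cI=\kappa_\cI(W_\cI-I)$, where $(\kappa_\cI+d^{-2})\sin^2(\Delta/2)=\gamma_i$. Thus $\kappa_\cI\asymp\ell^8i^2/d$.

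The set of \textsl{far states} is $\Sigma=\prod\Sigma_\cI$. We claim that $|\Sigma|\le d^2$. The sequence $i_j$ doubles in $O(1+\ell^{5/4}/i_j)$ steps, so it passes $\ell^3$ in $O(\sqrt\ell)$ steps. These blocks and the circle blocks contribute a factor $d^{o(1)}$. From then on $i_{j+1}\ge i_j^{3/2}$ until the cap is reached, so the next $O(\log\ell)$ blocks contribute at most $d^{4/3+o(1)}$. The last block contributes $d^{1/2+o(1)}$, and the claim follows.

Let each $Q_\cI$ act on its own coordinate of $\Sigma$, and put
\[P_0=I+\sum_\cI Q_\cI+d^{-2}\Big(\bigotimes_\cI W_\cI-I\Big).\]
The last block moves at rate at most $\frac12+o(1)$, and the others at total rate $o(1)$. So $P_0$ is symmetric and stochastic, its diagonal entries exceed $1/3$, and $P_0s_i=(1-\gamma_i)s_i$. Let $\iota$ be the involution of $\Sigma$ that advances $j$ by half a turn in each coordinate whose current index $i$ has $\mu_i<0$. It commutes with $P_0$. Hence
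\[P(\sigma,\sigma')=P_0(\iota\sigma,\sigma')\]
is symmetric and stochastic, and $Ps_i=(\mu_i/\rho)s_i$.

We record some further properties. Under the uniform distribution, the $s_i$ are orthonormal with mean zero. Put $S(\sigma)=\sum_is_i(\sigma)\xi_i$, so that $|S(\sigma)|\le\sqrt d$. If $\sigma^{(e)}$ is obtained by advancing every $j$ by $e$ sixths of a turn, then
\begin{equation}\label{six}
S(\sigma)+S(\sigma^{(3)})=S(\sigma)+S(\sigma^{(2)})+S(\sigma^{(4)})=0.
\end{equation}
Fix a state $\sigma_0$ with $j=0$ in each interval block and $(\alpha_j,\zeta)=(\pi/2,0)$ in each circle block. Then $S(\sigma_0)=S(\iota\sigma_0)=0$.

Define the \textsl{scale} $\beta_i(\sigma)$ to be $\beta_\cI$ in an interval block, and $\Delta|\sin\alpha_j|$ in a circle block. As $|\sin\alpha_j|\ge\sin(\Delta/2)$, we have
\begin{equation}\label{scale}
1+|s_i(\sigma)|=O(\ell^8\beta_i(\sigma)),\qquad s_i(\sigma')-s_i(\sigma)=O(\beta_i(\sigma))\ \text{ if }P_0(\sigma,\sigma')>0.
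\end{equation}

A \textsl{cell} of $\Sigma$ is obtained by fixing $j$ in every circle block. The cells of $\sigma$ and $\sigma'$ are \textsl{adjacent} if these positions differ by at most one between $\iota\sigma$ and $\sigma'$. Then $P(\sigma,\sigma')\ge d^{-5}$, and otherwise $P(\sigma,\sigma')=0$. Adjacency defines a connected bipartite graph on two copies of the set of cells.

\subsection*{The product}

A \textsl{type} is a pair $a=(\omega,\sigma)\in\Omega^*\times\Sigma$. Types are divided into cells according to $\sigma$. For $b=(\omega',\sigma')$, put
\[\Phi(a)=\omega+\psi(\omega)S(\sigma),\qquad N_a=N_\omega/|\Sigma|,\qquad H(a,b)=B(\omega,\omega')P(\sigma,\sigma').\]
We think of $N_a$ vertices with label $\Phi(a)$, each having $H(a,b)$ neighbours of type $b$. Note that $N_a\ge d^{L-3}$, and that each nonzero $H(a,b)$ is at least $d^{-5}$.

\begin{lemma}\label{frac}
The matrix $N_aH(a,b)$ is symmetric, and
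\begin{align}
\sum_bH(a,b)\Phi(b)&\approx x\Phi(a)-\delta_{\omega*}z_{L-1},\label{eigen}\\
\sum_{j<L}n_j\,z_j\otimes z_j+\sum_aN_a\,\Phi(a)\otimes\Phi(a)&=nI-kd^{-2}\Pi+O(1).\label{frame}
\end{align}
\end{lemma}
\begin{proof}
Symmetry is inherited from the factors. The first identity follows from \eqref{neareq}, $B\psi=\rho\psi$ and $Ps_i=(\mu_i/\rho)s_i$. The second follows from \eqref{nearframe} and the normalization of $\psi$, since $S$ has mean zero and covariance $\Pi$.
\end{proof}

For a type $a=(\omega,\sigma)$ in $\cT=\Omega\times\Sigma$, we define the exact label
\[F(a)=\omega+\rd{\psi(\omega)S(\sigma)},\]
except that we add $D$ when $\omega$ is the copy of $\omega_0$ indexed by $D\in\cD_2$. Then $F(a)\in\cA\cap\Lambda$ and $F(a)\approx\Phi(a)$. Also $\lf(F(a))=\lf(\omega)$, as these are integers with negligible difference.

\section{Exact Rounding}

\subsection*{Single vertices}

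Each $w\in\cK'$ can be written as $w(d)F(\omega_0,\sigma)+w'$ with $w'\in\cK_0$. We call $w$ \textsl{$\sigma$-small} if $w(d)$ and the near part of $w'$ are $O(d^{2/3})$, and
\[\ip{w',\xi_i}=\begin{cases}O(\beta_i(\sigma))&\text{in interval blocks},\\ O(\ell^5\beta_i(\sigma))&\text{in circle blocks}.\end{cases}\]
A vertex can cancel such an error by changing a small proportion of its neighbours of each type.

\begin{lemma}\label{digits}
Fix $\sigma\in\Sigma$. There are a linear map $\Theta:\cK'\to\re^\cT$ of norm at most $\poly$, and a map $\theta:\Lambda'\to\ints^\cT$ with $\theta(0)=0$, such that
\[\sum_b\Theta(w)_bF(b)=w,\qquad\sum_b\theta(w)_bF(b)=w.\]
Both use only types $b$ in the cell of $\sigma$. For each type $b$ used and each $a=(\omega,\iota\sigma)$ with $\omega\in\Omega^*$, we have $H(a,b)\gtrsim\ell^{1/8}$, and
\begin{enumerate}[(i)]
\item $\Theta(w)_b=o(H(a,b))$ if $w$ is $\sigma$-small;
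\item $\theta(w)_b-\Theta(w)_b=o(H(a,b))$ for all $w\in\Lambda'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega_j$ be the coarse point given by twice the $j$-th basis vector of $\cK_1$, and put $D'_j=F(\omega_j,\sigma)-F(\omega_0,\sigma)$. Its projection to $\cK_1$ is within $o(1)$ of twice that basis vector. By \eqref{psi} and \eqref{scale}, its far coordinates are $O(\ell^8\beta_i(\sigma)/d)$.

For each $i$ and $t$, let $\sigma^\pm$ be obtained from $\sigma$ by changing the coordinate for the block of $i$. In an interval block the new values are $(i,t,1)$ and $(i,t,4)$. In a circle block they are $(j,\pm2^{-t}\Delta/20)$, with $j$ unchanged. Then
\[D_{i,t}=F(\omega_0,\sigma^+)-F(\omega_0,\sigma^-)\]
is within $2\eta$ of a multiple of $\xi_i$ of norm $\asymp2^{-t}\beta_i(\sigma)$.

We use only the types $(\omega',\sigma)$ and $(\omega_0,\sigma^\pm)$. For $b=(\omega',\sigma)$, we have $H(a,b)\asymp d$ if $\omega'$ is coarse, and $H(a,b)\asymp d^{1/4}$ otherwise. For $b=(\omega_0,\sigma^\pm)$, we have $H(a,b)\gtrsim\ell^{1/8}$ in an interval block, and $H(a,b)\gtrsim\ell^7$ in a circle block.

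The vectors $F(\omega_0,\sigma)$, $D'_j$ and $D_{i,0}$ form a basis of $\cK'$, which is block triangular up to negligible errors. Expansion in this basis defines $\Theta$. If $w$ is $\sigma$-small, the coefficients of $F(\omega_0,\sigma)$ and $D'_j$ are $O(d^{2/3})$. The coefficient of $D_{i,0}$ is then $O(1)$ in an interval block and $O(\ell^5)$ in a circle block. This gives (i).

Now let $w\in\Lambda'$. The coefficient $w(d)$ of $F(\omega_0,\sigma)$ is an integer. Removing the integer parts of all coefficients leaves $w_1\in\Lambda_0$, with near part $O(1)$ and far coordinates $O(\beta_i(\sigma))$. In particular $|\Pi w_1|\le d$. The vector $w_1-\rd{\Pi w_1}$ is a combination of $\cD_1$ with coefficients $0,\pm1$. Subtract from $w_1$ the same combination of the differences $F(\omega_0+D,\sigma)-F(\omega_0,\sigma)$. By \eqref{psi} and \eqref{scale}, the remainder is within $d\eta$ of a far vector whose coordinates are still $O(\beta_i(\sigma))$.

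Expand each of these coordinates greedily, using each $D_{i,t}$ with an integer coefficient that is $O(1)$. What is left lies in $\Lambda_0$ and has norm at most $d^2\eta$. It is therefore a combination of $\cD_2$ with coefficients $0,\pm1$. Each member of $\cD_2$ is exactly a difference $F(\omega',\sigma)-F(\omega_0,\sigma)$, because $\psi$ takes the same value on all copies of $\omega_0$. This defines $\theta(w)$. It differs from $\Theta(w)$ by $O(\ell\sqrt d)$ at $(\omega_0,\sigma)$ and by $O(1)$ elsewhere, which gives (ii).
\end{proof}

A \textsl{star} is a nonnegative integer vector indexed by types. It lists the intended neighbours of a vertex. Fix $a=(\omega,\sigma)$. Classify the states $\sigma'\ne\iota\sigma$ by the block in which they differ from $\iota\sigma$, with one further class for those that differ in several blocks. Consider two laminar families of sets of types. The first consists of the single types and the sets $\{\omega'\}\times\Sigma$. The second consists of the sets $\Omega^*\times\Sigma'$, where $\Sigma'$ is a single state or one of the classes.

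Let $H'$ be the restriction of $H(a,\cdot)$ either to $\cT$ or to $\{*\}\times\Sigma$. A star is \textsl{balanced} for $H'$ if it vanishes where $H'$ does, and its sum over each set in the two families is within $2$ of that of $H'$.

The incidence matrix of a union of two laminar families is totally unimodular \cite[Theorem 41.11]{Schrijver}. So a nonnegative real vector can be rounded to a star in such a way that each of these sums moves to its floor or ceiling. Applying this repeatedly, we can write any star $E$ as a sum of $N$ such roundings of $E/N$.

\begin{lemma}\label{balanced}
If $E$ is balanced for $H'$, and $w\in\cK'$ satisfies $w\approx\sum_b(E(b)-H'(b))\Phi(b)$, then $w$ is $\iota\sigma$-small.
\end{lemma}
\begin{proof}
Put $\delta=E-H'$ and $\delta(\omega')=\sum_{\sigma'}\delta(\omega',\sigma')$. The sum equals
\[\sum_{\omega'}\delta(\omega')\Phi(\omega',\iota\sigma)+\sum_{\omega',\sigma'}\delta(\omega',\sigma')\psi(\omega')\big(S(\sigma')-S(\iota\sigma)\big).\]
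The first term has $O(\ell\sqrt d)$ bounded coefficients. Subtracting $\Phi(\omega_0,\iota\sigma)$ from each vector in it leaves a near part $O(\ell^2\sqrt d)$. By \eqref{psi} and \eqref{scale}, it leaves far coordinates $o(\beta_i)$, where $\beta_i=\beta_i(\iota\sigma)$.

The second term is a far vector; consider its $i$-th coordinate. Since $\sum|\delta|=O(d)$, replacing $\psi$ by $1$ changes this by $O(\beta_i)$. States that differ from $\iota\sigma$ in several blocks have total mass $O(1/d)$ in $H'$ and $O(1)$ in $E$, so they contribute $O(\beta_i)$. Of the other states, only the class for the block of $i$ contributes. In a circle block, $O(\ell)$ states of this class are in the support, and each gives $O(\beta_i)$. In an interval block, the terms $s_i(\sigma')$ give $O(\beta_i)$, because $\sum_{\Sigma_\cI}|s_i|=O(\beta_\cI)$. The terms $s_i(\iota\sigma)$ do too, because $\delta$ has bounded sum on the class.
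\end{proof}

\begin{lemma}\label{split}
Let $a=(\omega,\sigma)$ and $N\ge d^{L-4}$. Let $G_1,\dots,G_N\in\Lambda'$ be such that each $G_j-\sum_{b\in\cT}H(a,b)F(b)$ is $\iota\sigma$-small. Let $E$ be a star on $\cT$ that vanishes where $H(a,\cdot)$ does, with
\[|E(b)-NH(a,b)|\le\poly,\qquad\sum_bE(b)F(b)=\sum_jG_j.\]
Then $E$ is a sum of stars $E_j$ with $\sum_bE_j(b)F(b)=G_j$.
\end{lemma}
\begin{proof}
Write $E$ as a sum of $N$ roundings $E_j'$ of $E/N$. They are balanced, so the errors $w_j=G_j-\sum_bE_j'(b)F(b)$ are $\iota\sigma$-small. These errors lie in $\Lambda'$ and sum to zero. With the maps of Lemma \ref{digits} for $\iota\sigma$, put
\[E_j=E_j'+\theta(w_1+\dots+w_j)-\theta(w_1+\dots+w_{j-1}).\]
These vectors have the right label sums, and add up to $E$. By the linearity of $\Theta$, the correction at $b$ is $\Theta(w_j)_b+o(H(a,b))=o(H(a,b))$. Since $E_j'(b)\ge H(a,b)-2$, and $H(a,b)$ is large wherever a correction is made, $E_j$ is nonnegative.
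\end{proof}

\subsection*{Numbers of edges and vertices}

Call a family of vectors in a lattice \textsl{efficient} if its size and the norms of its members are at most $\poly$, and each lattice vector $w$ is an integer combination of it with coefficients at most $\poly\cdot(1+|w|)$. By Lemma \ref{digits}, the labels $F(b)$ in any one cell are efficient in $\Lambda'$.

Let $\varphi$ send a real coefficient vector to the corresponding combination of an efficient family. Then $\varphi$ has a linear right inverse of norm at most $\poly$, by scaling. It has another that is integral on the lattice, since the lattice is free. Moreover, $\ker\varphi$ is spanned by integer vectors of norm at most $\poly$. Indeed, round any real relation to an integer vector $y$, and subtract a short integer expansion of $\varphi(y)$. This gives an integer relation within $\poly$ of the real one, and we apply it to a suitable multiple of an orthonormal basis of $\ker\varphi$.

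We will use the following principle. Suppose a linear system in at most $\poly$ unknowns has an integer solution, and its homogeneous solutions are spanned by integer vectors of norm at most $\poly$. Then each real solution is within $\poly$ of an integer solution, as we see by rounding the coefficients of the difference of two solutions. For example, the kernel of $\varphi\otimes\varphi'$ is spanned by products of a short relation and a unit vector. Hence \emph{the tensor product of two efficient families is efficient}.

\begin{lemma}\label{transport}
Let $(F_a)$ and $(F_b')$ be families in lattices $\Lambda_1$ and $\Lambda_2$. Suppose each is divided into at most $\poly$ efficient cells, and the cells form the two sides of a connected bipartite graph. Let $G_a\in\Lambda_2$ and $G_b'\in\Lambda_1$ have norm at most $\poly$, with
\[\sum_aF_a\otimes G_a=\sum_bG_b'\otimes F_b'.\]
Then there are integers $E_{ab}$ of size at most $\poly$, which vanish unless the cells of $a$ and $b$ are adjacent, such that $\sum_bE_{ab}F_b'=G_a$ and $\sum_aE_{ab}F_a=G_b'$.
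\end{lemma}
\begin{proof}
We build $E$ in stages, each time subtracting its effect from the $G_a$ and $G_b'$. This preserves the displayed identity. First make every $G_a$ zero, using one cell adjacent to that of $a$.

For a cell $\cC$ of the second family, put $Y_\cC=\sum_{b\in\cC}G_b'\otimes F_b'$. These tensors now sum to zero. Suppose $\cC$ and $\cC'$ have a common neighbour $\cC''$. As tensor products are efficient, we can make $Y_\cC$ zero using entries in $\cC''\times\cC$. We then restore $G_a=0$ using entries in $\cC''\times\cC'$. The net effect on the tensors is to move $Y_\cC$ to $\cC'$. Doing this along a spanning tree makes every $Y_\cC$ zero. Each tensor moved is a sum of the original ones, so all entries used are at most $\poly$.

It remains to solve, for each $\cC$ and one neighbour $\cC''$, the system $\sum_bE_{ab}F_b'=0$, $\sum_aE_{ab}F_a=G_b'$ on $\cC''\times\cC$. Since $Y_\cC=0$, applying any linear right inverse for $\cC''$ to the vectors $G_b'$ gives a solution. So there is a real solution of norm at most $\poly$, and an integer solution. The homogeneous solutions form $\ker\varphi\otimes\ker\varphi'$, and the principle above applies.
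\end{proof}

For a tensor $Y$, define $Y[f,f']$ by extending $(F\otimes F')[f,f']=F[f]F'[f']$ linearly. Thus $(nI)[f,f']=f[f']$. Let $\cS$ be the lattice of symmetric $Y\in\Lambda'\otimes\Lambda'$ with
\[Y[f,f]\equiv Y[f,\chi]\pmod2\qquad(f\in\Gamma).\]
It contains the \textsl{square} $F\otimes F$ of each $F\in\cA\cap\Lambda$. Call such a point $F$ \textsl{central} if $|F-\omega_0|\le2\ell$ and its far coordinates are at most $3/d$ in absolute value. Put
\[Y_0=\sum_{\omega\in\Omega}\pi(\omega)\,\omega\otimes\omega+d^{-2}\Pi.\]

\begin{lemma}\label{squares}
For each $c$ there is $c'$, independent of $L$, such that the following holds when $L$ is large and $k=d^{c'}$. Every $Y\in\cS$ with $|Y-kY_0|\le d^c$ is a sum of squares of central points.
\end{lemma}
\begin{proof}
Let $\cD_3$ be a maximal dissociated subset of $\{w\in\Lambda_0:|w|\le1,\ |\Pi w|\le1/d\}$. It is efficient in $\Lambda_0$: cut the segment from $0$ to a lattice point into steps of length at most $1/(2d)$, and round the division points by Lemma \ref{round}(ii).

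We claim that the squares of the central points
\begin{equation}\label{spare}
\omega_0,\qquad\omega_0+D,\qquad\omega_0+D+D'\qquad(D,D'\in\cD_3)
\end{equation}
are efficient in $\cS$. Given a member of $\cS$, use points of the first two kinds to make its contraction with $\chi$ zero. What remains lies in $\Lambda_0\otimes\Lambda_0$ and has even diagonal, so it equals $Y'+Y'^T$ for some $Y'\in\Lambda_0\otimes\Lambda_0$. Reducing $Y'$ modulo the tensors $D\otimes D'-D'\otimes D$, we may assume that its antisymmetric part has norm at most $\poly$. Now expand $Y'$ in the efficient family $D\otimes D'$. Each $D\otimes D'+D'\otimes D$ is a second difference of squares of the points \eqref{spare}, and the claim follows.

Next consider the random central point $\mathbf F=\omega+\rd{w/d}$. Here $\omega$ has distribution $\pi$, and $w$ is an independent far vector whose coordinates are independently $0,2,-2$ with probabilities $\frac34,\frac18,\frac18$. Its expected square is $\approx Y_0$. As coordinates on $\cA$, use those of $\cK_1$ together with $d$ times the far coordinates. Up to negligible errors, the $\cK_1$-part and the individual far coordinates of $\mathbf F$ are independent. Each of them has bounded dimension, and gives probability $\gtrsim1$ to every point of a set within $o(1)$ of a grid with sides $\{0,\pm2\}$. Hence the Gram matrix of the monomials of degree at most two has least eigenvalue at least $1/\poly$. We may therefore reweight the distribution by a positive quadratic density to obtain, as expected square, any symmetric tensor on $\cK'$ within $1/\poly$ of $Y_0$.

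Subtract from $Y$ the square of each point \eqref{spare}, $d^{c''}$ times, where the integer $c''$ is chosen below. If $c'$ is large in terms of $c$ and $c''$, the result is a nonnegative real combination of squares of central points. By Carath\'eodory's theorem, $(r+1)^2$ points suffice. Round their coefficients down. The remainder lies in $\cS$ and has norm at most $d^2$. By the claim, it is an integer combination of squares of the points \eqref{spare} with coefficients at most $d^{c''}$ in absolute value, for an absolute constant $c''$. Adding back what we subtracted makes these coefficients nonnegative.
\end{proof}

\section{Graphs of Every Large Even Valency}

\begin{theorem}\label{main}
For every sufficiently large integer $L$, there are constants $C$ and $d_0$ with the following property. Let $d\ge d_0$ be even, and let $\tau$ be odd with $C\sqrt d\le\tau\le2C\sqrt d$. Then some connected simple $d$-regular bipartite graph on $2\tau(d/2)^L$ vertices has perfect state transfer at time $\tau$ between two vertices at distance $2L+3$. The ball of radius $L$ about either vertex induces a tree.
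\end{theorem}
\begin{proof}
We construct the set $V$, the labels and the matrix $M$ of Lemma \ref{reduction}. All labels lie in $\Lambda$. At any stage, the \textsl{demand} $G_y$ of a vertex is $xF_y$ minus the sum of the labels of its current neighbours. We must make every demand zero. We use the following consequence of the Gale--Ryser theorem \cite{Ryser}: two lists of integers in $[0,d]$, with a common sum of at least $d^2$, are the row and column sums of a $01$-matrix.

\medskip\noindent\textsl{Step 1: the tree.}
Start with the ball of radius $L$ about a vertex $u$ of the $d$-regular tree. Assign far states as evenly as possible to the vertices at depth $L-1$. If such a vertex has state $\sigma$, give three of its children the states $\sigma,\sigma^{(2)},\sigma^{(4)}$, and divide the other $d-4$ equally between $\sigma$ and $\sigma^{(3)}$. A leaf with state $\sigma$ has type $a=(*,\sigma)$, and there are $N_a+O(d)$ leaves of this type.

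Provisionally label the vertices at depth $j<L$ by $z_j$, and the leaves of type $a$ by $\Phi(a)$. By \eqref{six}, all internal vertices have zero demand. Each provisional label is within $2\eta$ of $\Lambda$. Put $F_u=1$ and work outwards. At each internal vertex, round the labels of all children but one to $\Lambda$, and give the last child the label that makes the demand zero. By Lemma \ref{lattice}, this label is in $\Lambda$ too. The errors are at most $(4d)^L\eta$, which is negligible even after multiplication by $d$. By integrality, a vertex $y$ at depth $i$ has exactly
\begin{equation}\label{depth}
F_y(d)=1,\qquad F_y[p_j]=\delta_{ij}\quad(j\le L+1).
\end{equation}
Summing the equations $G_y=0$ over each level shows, by induction, that the labels at depth $j$ add up to $p_j$. By \eqref{depth}, the demand of each leaf lies in $\Lambda'$.

\medskip\noindent\textsl{Step 2: the other vertices.}
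For each $a=(\omega,\sigma)\in\cT$, add $\lfloor N_a-\delta_{\sigma\sigma_0}k\pi(\omega)\rfloor$ \textsl{ordinary} vertices of type $a$, with label $F(a)$. Let $Y=nI-\sum_yF_y\otimes F_y$, summed over the vertices so far. Then
\[Y[f,f']=f[f']-\sum_yF_y[f]F_y[f'].\]
By Step 1, this vanishes when $f=p_j$ with $j\le L$. Together with Lemma \ref{lattice}, this gives $Y\in\cS$. By \eqref{frame}, we have $|Y-kY_0|\le d^c$, where $c$ depends on neither $k$ nor $L$. Now fix $k=d^{c'}$ as in Lemma \ref{squares}. That lemma supplies \textsl{extra} vertices with central labels, such that
\begin{equation}\label{exact}
\sum_{y\in V}F_y\otimes F_y=nI.
\end{equation}
Evaluating at $[\chi,\chi]$ shows that $|V|=n$, and that there are at most $\poly$ extra vertices. Each type $a$ has within $\poly$ of $N_a$ vertices. For a vertex $y$ outside the tree, $(xF_y)[p_j]=\delta_{jL}\lf(F_y)$ for $j\le L$. So its demand lies in $\Lambda'$ once it has exactly $\lf(F_y)$ leaves as neighbours.

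\medskip\noindent\textsl{Step 3: edges at extra vertices.}
Let $y$ be extra, and put $a_0=(\omega_0,\sigma_0)$. We have
\[\lf(F_y)-\lf(\omega_0)=\frac{n_L}n\ip{x(F_y-\omega_0),z_L}=O(\ell d^{1/4}),\]
so $\lf(F_y)$ is a positive integer. Join $y$ to that many leaves of type $(*,\sigma_0)$. By \eqref{eigen},
\[G_y-\sum_{b\in\cT}H(a_0,b)F(b)\approx x(F_y-\omega_0)-\big(\lf(F_y)-\lf(\omega_0)\big)z_L.\]
This vector has value $O(\ell d^{1/4})$ at $d$, near part $O(\ell\sqrt d)$, and far coordinates $O(1)$. In circle blocks $\beta_i(\iota\sigma_0)\asymp\ell^{-4}$, so it is $\iota\sigma_0$-small. Take a balanced star on $\cT$ for $a_0$, and let $w$ be $G_y$ minus its label sum. By Lemmas \ref{balanced} and \ref{digits}, adding $\theta(w)$ gives a star with label sum $G_y$. Join $y$ to ordinary vertices as this star prescribes.

There are so few extra vertices that we need not use any neighbour twice. If such a neighbour has far state $\sigma$, then $|\sin\alpha_j|\ge1/2$ in each of its circle blocks. Hence the change $-F_y$ in its demand is $\iota\sigma$-small.

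\medskip\noindent\textsl{Step 4: edges between leaves and ordinary vertices.}
We seek integers $E_{ab}$, for leaf types $a$ and for $b\in\cT$, such that
\[\sum_bE_{ab}F(b)=\sum_{y\text{ of type }a}G_y,\qquad\sum_aE_{ab}=\sum_{y\text{ of type }b}\lf(F_y).\]
By Lemma \ref{frac}, the numbers $\lfloor N_aH(a,b)\rfloor$ solve these equations with errors at most $\poly$. We remove the errors by Lemma \ref{transport}, taking every member of the first family to be $1\in\ints$. Its compatibility condition reads
\[\sum_{y\text{ a leaf}}G_y=\sum_{y\text{ ordinary}}\lf(F_y)F_y.\]
Before Step 3, the left side was $xp_L-(d-1)p_{L-1}=p_{L+1}$. By \eqref{exact} and \eqref{depth}, $p_{L+1}$ is the sum of $\lf(F_y)F_y$ over all vertices outside the tree. Step 3 removed precisely the terms for the extra vertices, so the condition holds.

The resulting $E_{ab}$ is zero if $H(a,b)=0$, and is otherwise at least $d^{L-8}-\poly\ge d^2$. By \eqref{eigen} and Lemma \ref{split}, row $a$ splits into stars that meet the demands of the individual leaves of type $a$. If there are $N$ vertices of type $b$, split column $b$ into $N$ roundings of its average. These are balanced stars on $\{*\}\times\Sigma$, each of size exactly $\lf(F(b))$. For each pair of types, the Gale--Ryser theorem now gives a simple bipartite graph with the prescribed degrees.

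All tree vertices and extra vertices now have zero demand. Let $y$ be ordinary, of type $a=(\omega,\sigma)$. Then $G_y\in\Lambda'$. By \eqref{eigen}, Lemma \ref{balanced} and Step 3, the vector $G_y-\sum_{b\in\cT}H(a,b)F(b)$ is $\iota\sigma$-small.

\medskip\noindent\textsl{Step 5: entries between ordinary vertices.}
Let $G_a$ be the total demand of the vertices of type $a\in\cT$. We seek an integer matrix $E$ on $\cT$, not necessarily symmetric, with
\[\sum_bE_{ab}F(b)=\sum_bE_{ba}F(b)=G_a.\]
Again $\lfloor N_aH(a,b)\rfloor$ is a solution up to errors at most $\poly$, by Lemma \ref{frac} and the edge counts of Step 4. The condition in Lemma \ref{transport} is now that $\sum_{y\in V}F_y\otimes G_y$ be symmetric. By \eqref{exact}, the tensor $\sum_yF_y\otimes xF_y$ is $n$ times the self-adjoint operator $x$. Each edge $yy'$ chosen so far subtracts $F_y\otimes F_{y'}+F_{y'}\otimes F_y$ from it. So the condition holds, and we obtain $E$, with every entry either zero or at least $d^2$.

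Apply Lemma \ref{split} to each row and to each column of $E$, and then apply the Gale--Ryser theorem to each ordered pair of types. This gives a $01$-matrix on the ordinary vertices whose rows and columns both meet all demands. Let $M$ be the sum of this matrix and the adjacency matrix of the edges from Steps 1, 3 and 4. By Lemma \ref{reduction}, the bipartite graph $X$ defined by $M$ is $d$-regular on $2n$ vertices, and has perfect state transfer between the two copies of $u$ at time $\tau$. It is simple, even if $M$ has nonzero diagonal entries.

Finally, the tree lifts to two disjoint induced copies in $X$, with no edge between them. Their sets of leaves lie in opposite colour classes, so they are at distance at least three. Every vertex outside the two trees is adjacent to a leaf, and any edge between two such vertices gives a path of length three from one tree to the other. Thus $X$ is connected, and the roots are at distance $2L+3$.
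\end{proof}

Fixing one value of $L$ and using Lemma \ref{necessary}, we obtain the following.

\begin{corollary}
There are absolute constants $d_0$ and $C'$ such that, for $d\ge d_0$, some $d$-regular graph admits perfect state transfer if and only if $d$ is even. In that case, the least transfer time among all $d$-regular graphs lies between $\frac\pi2\sqrt{d-1}$ and $C'\sqrt d$. \qed
\end{corollary}

Since perfect state transfer implies periodicity, we also have a consequence for periodic vertices.

\begin{corollary}
For every $L$ and every sufficiently large even $d$, some finite $d$-regular graph has a periodic vertex whose ball of radius $L$ is a tree. \qed
\end{corollary}

\section{Open Problems}

We have made no attempt to estimate $d_0$, and our method says nothing about small valencies.
\begin{enumerate}[(i)]
\item Does every even valency occur? In particular, is there a $6$-regular graph with perfect state transfer?
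\end{enumerate}

For each $d$, our construction gives only finitely many graphs, whereas valencies two and four have infinite families.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item For a fixed even $d>4$, are there infinitely many connected $d$-regular examples? Can the distance between the two vertices be unbounded?
\end{enumerate}

The order of the least transfer time is now known, but the constant is not. The exponent in our bound on the number of vertices is also large.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item Is the least transfer time asymptotic to $\frac\pi2\sqrt d$ for even $d$? How few vertices can a $d$-regular example have?
\end{enumerate}

\end{document}
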